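\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\sym}{\operatorname{sym}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Mass equidistribution for Hecke orbits]{Mass equidistribution for Hecke orbits of cusp forms and for almost all Poincar\'e series}
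\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an arbitrary cusp form of weight $k$ for $\mathrm{SL}_2(\ZZ)$, and choose $m\le M$ with probability proportional to $\|T_mF\|^2$. We prove that if $k\to\infty$ and $M/k\to\infty$, then the $L^2$ mass of $T_mF$ equidistributes with probability tending to one, uniformly in $F$. We also prove that the mass and the zeros of the Poincar\'e series $P_{k,m}$ equidistribute for all but $o(M)$ indices $m\le M$, with no upper bound on $M$. In both results the condition $M/k\to\infty$ is necessary for mass equidistribution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Mass equidistribution}
The quantum unique ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that high energy eigenfunctions on a negatively curved surface spread out evenly. For Hecke--Maass forms on $X=\mathrm{SL}_2(\ZZ)\backslash\HH$ it is a theorem of Lindenstrauss \cite{Li} and Soundararajan \cite{S2}. Its holomorphic version concerns the spaces $S_k$ of cusp forms of growing weight $k$. A sequence of non-zero forms $F\in S_k$ has \emph{mass equidistribution} if the probability measures $\|F\|^{-2}y^k|F|^2\,d\mu$ converge weakly to $\frac3\pi d\mu$, where $d\mu=dx\,dy/y^2$.

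Holowinsky and Soundararajan \cite{HS} proved that Hecke eigenforms have this property. General cusp forms do not: $S_k$ has dimension about $k/12$, and it contains highly concentrated elements such as the powers of $\Delta$. The known results therefore deal with special forms. Apart from eigenforms, these include combinations of few eigenforms, treated by Huang \cite{Hua} (see also \cite{Co}), and certain sums of peak forms \cite{UB}.

In this paper we prove an equidistribution theorem that applies to every cusp form. Instead of requiring $F$ to be an eigenvector of the Hecke operators, we let the Hecke operators move it. We show that a typical point $T_mF$ of the orbit is equidistributed, however concentrated $F$ is, and we determine how much of the orbit is needed.

\subsection{Poincar\'e series and their zeros}
Up to positive scalars, the Poincar\'e series
\[
P_{k,m}(z)=\sum_{\gamma\in\Gamma_\infty\backslash \mathrm{SL}_2(\ZZ)}j(\gamma,z)^{-k}e(m\gamma z),\qquad m\ge1,
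\]
form the Hecke orbit of $P_{k,1}$. Rudnick \cite{Ru} showed that mass equidistribution forces equidistribution of zeros. The zeros of $P_{k,m}$ do not equidistribute when $m$ is fixed \cite{Ra2} or proportional to $k$ \cite{K2}. This led Kimmel \cite{K1} to the following problem.

\begin{question}
Is $m/k\to\infty$ sufficient for mass equidistribution of $P_{k,m}$?
\end{question}

He proved that it is, provided that $m\ll k^{3/2-\epsilon}$. He asked what happens for larger $m$, and pointed out that beyond $k^2$ the available estimates for Kloosterman sums do not even show that $P_{k,m}\neq0$. Non-vanishing has since been extended past Rankin's range $m\le k^{2-\epsilon}$ \cite{Ra1}, on average by Carmichael and Kimmel \cite{CK}, and to all $m\le e^{k/50}$ by Jiang and Zhang \cite{JZ}. Non-vanishing, however, says nothing about where the mass or the zeros lie.

We answer the question affirmatively for almost all indices, at every scale.

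\subsection{Main results}
Let $\nu=\frac3\pi\mu$. Fix real functions $\psi_1,\psi_2,\ldots\in C_c^\infty(X)$ with $|\psi_i|\le\frac12$ whose span is uniformly dense in $C_c(X)$. For $F\in S_k$ put
\[
\DD(F)=\sum_{i\ge1}2^{-i}\left|\frac{\ip{\psi_iF,F}}{\ip{F,F}}-\nu(\psi_i)\right|\quad(F\ne0),\qquad \DD(0)=1.
\]
Then $0\le \DD\le1$, and a sequence of forms has mass equidistribution exactly when $\DD\to0$ along it. We normalize $T_m$ so that its eigenvalues on $S_k$ are bounded by the divisor function $\tau(m)$. Throughout, $M=M(k)$ is a positive integer.

\begin{theorem}\label{thm-orbit}
We have
\[
\sup_{0\neq F\in S_k}\ \frac{\sum_{m\le M}\|T_mF\|^2\,\DD(T_mF)}{\sum_{m\le M}\|T_mF\|^2}\xrightarrow{k\to\infty}0
\]
if and only if $M/k\to\infty$.
\end{theorem}

For Poincar\'e series we can remove the weights.

\begin{theorem}\label{thm-poincare}
We have
\[
\frac1M\sum_{m\le M}\DD(P_{k,m})\xrightarrow{k\to\infty}0
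\]
if and only if $M/k\to\infty$.
\end{theorem}

On longer pieces of the orbit we can remove them for every form.

\begin{theorem}\label{thm-long}
If $M\ge\exp((\log k)^3)$, then uniformly in $F\in S_k$,
\[
\sum_{m\le M,\ T_mF\ne0}\DD(T_mF)=o(M).
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For an eigenform $F$, Theorem \ref{thm-orbit} is the theorem of Holowinsky and Soundararajan. Their theorem and their method are inputs to our proof.
\item Let $L(k)\to\infty$ arbitrarily slowly. By Theorem \ref{thm-orbit}, any sequence of non-zero cusp forms, for example $\Delta^{k/12}$, becomes equidistributed after applying suitable operators $T_m$ with $m\le kL(k)$.
\item An exceptional set of indices cannot be avoided, because the orbit is recurrent. By the Sato--Tate law there is a prime $p$ for which all eigenvalues $2\cos\theta$ of $T_p$ on $S_k$ have $\sin\theta\ne0$. The eigenvalues of $T_{p^n}$ are $\sin((n+1)\theta)/\sin\theta$. By Dirichlet's approximation theorem, $T_{p^n}$ comes arbitrarily close to the identity for arbitrarily large $n$. For such $n$ the form $P_{k,p^n}$ is nearly proportional to $P_{k,1}$.
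\item We obtain no rate of convergence, and we do not enlarge the range of \cite{K1} in which \emph{every} index is good.
\end{enumerate}
\end{remarks}

\begin{corollary}\label{cor-zeros}
Suppose that $M/k\to\infty$. There are sets $\mathcal G_k\subset\{1,\dots,M\}$ with $|\mathcal G_k|\sim M$ such that, for every choice of $m_k\in\mathcal G_k$, the forms $P_{k,m_k}$ are non-zero and both their mass and their zeros equidistribute in $X$ with respect to $\nu$.
\end{corollary}

\subsection{Proof plan and paper structure}
Let $\phi$ be a function on $X$ of mean zero. Most integers have a prime factor $p$ in a long fixed range, so we write $T_mF=T_pu$ with $u=T_nF$ and study $\ip{T_p\phi T_pu,u}$. The two factors of $m=pn$ have different roles.

The average over $n$ removes the interference between different eigenforms. In Section \ref{sec-mean} we show that it bounds any \emph{positive} quadratic form in $u$ by the values of that form on eigenforms. This is where $M/k\to\infty$ is needed.

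The average over $p$ produces cancellation. In Section \ref{sec-corr} we extend the theorem of \cite{HS} to the product of an eigenform with a rational translate of itself. In Section \ref{sec-op} we deduce that, as seen from an eigenform, $T_p$ and $\phi$ behave like adjacency operators and a stationary potential on a product of trees. There each $T_p$ is the sum of an isometry $s_p$ and its adjoint, and $s_p^*\phi s_q$ is negligible. These relations force any signed average of $J$ operators $T_p\phi T_p$ to have size $O(J^{-1/3})$. The weights $\|T_mF\|^2$ might avoid multiples of small primes, but only if the operators $T_p$ are small on $F$, and a second consequence of the same relations covers that case.

Theorems \ref{thm-orbit} and \ref{thm-long} are proved in Section \ref{sec-orbit}. Section \ref{sec-poincare} treats Poincar\'e series, the necessity of $M/k\to\infty$, and zeros.

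Several ingredients have well known precedents. Extracting a small prime factor is the method of Daboussi and K\'atai \cite{Ka}. Averaging operators on trees were used to prove quantum ergodicity in \cite{AL,BLL}. Writing a semicircular operator as $s+s^*$ is standard in free probability \cite{VDN}.

\subsection{Notations for modular forms}
Let $\Gamma=\mathrm{SL}_2(\ZZ)$, and let $k$ be large and even. For $g\in\mathrm{GL}_2^+(\QQ)$ with bottom row $(c,d)$ put $j(g,z)=cz+d$ and $(u|g)(z)=(\det g)^{k/2}j(g,z)^{-k}u(gz)$. If $\Phi$ is invariant under a congruence subgroup, $\nu(\Phi)$ denotes its mean value on the quotient. This does not depend on the subgroup, and $\nu(\Phi\circ g)=\nu(\Phi)$. We put $\ip{u_1,u_2}=\frac\pi3\nu(y^ku_1\overline{u_2})$, which in level one is the Petersson inner product.

Let $L^2_k\supset S_k$ be the Hilbert space of all square integrable functions of weight $k$ for $\Gamma$. The operator $T_pu=p^{-1/2}\sum_\alpha u|\alpha$, where $\Gamma\alpha$ runs over the $p+1$ cosets of integral matrices of determinant $p$, is bounded and self-adjoint on $L^2_k$.

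For $F\in S_k$ define $b_F(n)$ by
\begin{equation}\label{eq-fourier}
y^{k/2}F(z)=y^{1/2}\sum_{n\ge1}b_F(n)W(ny)e(nx),\qquad W(t)=\frac{(4\pi t)^{(k-1)/2}e^{-2\pi t}}{\Gamma(k-1)^{1/2}}.
\end{equation}
Note that $W(t)^2dt/t$ is a probability measure with mean $(k-1)/4\pi$ and variance $O(k)$.

Let $H_k$ be the orthonormal basis of Hecke eigenforms with positive first coefficient, and write $T_nf=\lambda_f(n)f$. We use Deligne's bound $|\lambda_f(n)|\le\tau(n)$ freely. We have (see \cite{HS})
\begin{equation}\label{eq-omega}
b_f(n)=\omega_f^{1/2}\lambda_f(n),\qquad \omega_f=\frac{2\pi^2}{(k-1)L(1,\sym f)}\ll\frac{\log k}{k}.
\end{equation}
The Petersson formula and the bound $|J_{k-1}(t)|\le (t/2)^{k-1}/(k-1)!$ give
\begin{equation}\label{eq-petersson}
\sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)=\delta_{m,n}+O(2^{-k})\qquad(\sqrt{mn}\le k/100).
\end{equation}
Since $\ip{f,P_{k,m}}$ is a positive multiple of $b_f(m)$, with a factor independent of $f$, the series $P_{k,m}$ is a positive multiple of
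\[
Q_m=\sum_{f\in H_k}\omega_f^{1/2}\lambda_f(m)f=T_mQ_1 .
\]

\subsection{Further notations}
We write $z=x+iy$ and $e(z)=e^{2\pi iz}$. The letters $p,q,\ell$ denote primes, and $c,C$ denote positive constants that may change from line to line. The symbols $o$ and $\sim$ refer to $k\to\infty$. Inner products in auxiliary Hilbert spaces are written $(\cdot,\cdot)$. For a bounded self-adjoint operator $B$ we let $B_+=\max(B,0)$, so that $B_+\ge 0$ and $B_+\geq B$.

\section{Mean values along a Hecke orbit}\label{sec-mean}

\subsection{Main result of the section}
For $F=\sum_{f\in H_k}a_ff$ put
\[
\VV(F)=\frac{12}{k}\sum_{f\in H_k}\frac{|a_f|^2}{\omega_f}.
\]
For a set of primes $\PP$, let $\EE(\PP)$ be the set of positive integers that are not divisible exactly once by any $p\in\PP$.

\begin{proposition}\label{prop-mean}
Suppose that $M/k\to\infty$. The following hold uniformly in $0\neq F\in S_k$.
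\begin{enumerate}
\item[(i)] $\sum_{m\le M}\|T_mF\|^2\sim M\VV(F)$.
\item[(ii)] If $R$ is a linear map from $S_k$ to a Hilbert space and $x\ge k$, then, with an absolute implied constant,
\[
\sum_{m\le x}\|RT_mF\|^2\ll x\VV(F)\max_{f\in H_k}\|Rf\|^2 .
\]
\item[(iii)] For every fixed finite set of primes $\PP$,
\[
\sum_{m\le M,\ m\in\EE(\PP)}\ \sum_{p\in\PP}\frac{\|T_pT_mF\|^2}{p}\le(5+o(1))M\VV(F).
\]
\end{enumerate}
\end{proposition}

\subsection{A preliminary lemma}
Put $N_F(x)=\sum_{n\le x}|b_F(n)|^2$. The first part of the next lemma is the classical large sieve for $S_k$.

\begin{lemma}\label{lem-count}
For $F\in S_k$ and $x>0$ we have $N_F(x)\ll(1+x/k)\|F\|^2$. If $x/k\to\infty$, then $N_f(x)\sim12x/k$ uniformly in $f\in H_k$.
\end{lemma}

\begin{proof}
Let $E_Y(z)$ be the number of $\gamma\in\Gamma_\infty\backslash\Gamma$ with $\operatorname{Im}\gamma z>1/Y$. It counts the primitive vectors of length less than $\sqrt Y$, up to sign, in a lattice of covolume one. Hence $E_Y\ll1+Y$ on all of $X$, and $E_Y/Y\to3/\pi$ uniformly on compact sets as $Y\to\infty$. Unfolding gives
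\begin{equation}\label{eq-unfold}
\ip{E_YF,F}=\int_0^\infty N_F(tY)W(t)^2\frac{dt}{t}.
\end{equation}
The range $t\ge k/8\pi$ has measure $\gg1$, so the choice $Y=8\pi x/k$ proves the first claim.

By \cite{HS} the mass of eigenforms does not escape to the cusp. Therefore $\ip{E_Yf,f}\sim3Y/\pi$ as $k,Y\to\infty$. Fix $0<\eta<1$. By the first claim, the range $|4\pi t/k-1|>\eta$ contributes $o(Y)$ to \eqref{eq-unfold}. Taking $Y=4\pi x/((1\pm\eta)k)$ and using that $N_f$ is increasing, we get
\[
\frac{12+o(1)}{1+\eta}\le\frac kxN_f(x)\le\frac{12+o(1)}{1-\eta}.
\]
Now let $\eta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-mean}}
We have $\sum_{m\le M}\|T_mF\|^2=\sum_f|a_f|^2\omega_f^{-1}N_f(M)$, which gives (i).

For (ii), let $\xi$ run over an orthonormal basis of the image of $R$. Then $(RT_mF,\xi)=b_G(m)$, where $G=\sum_fa_f\omega_f^{-1/2}(Rf,\xi)f$. We apply Lemma \ref{lem-count} to $G$ and sum over $\xi$.

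For (iii), fix $f\in H_k$, write $\lambda_f(p)=\alpha_p+\overline\alpha_p$ with $|\alpha_p|=1$, and put
\[
Z_p(s)=\sum_{j\ge0}\frac{\lambda_f(p^j)^2}{p^{js}}=\frac{1+p^{-s}}{(1-\alpha_p^2p^{-s})(1-p^{-s})(1-\overline\alpha_p^2p^{-s})}.
\]
The restriction of $\lambda_f^2$ to $\EE(\PP)$ is the Dirichlet convolution $h*\lambda_f^2$, where
\[
\sum_dh(d)d^{-s}=\prod_{p\in\PP}\left(1-\frac{\lambda_f(p)^2}{p^sZ_p(s)}\right).
\]
The function $h$ is $O_\PP(1)$ and is supported on integers composed of primes in $\PP$. Soundararajan's inequality for Hecke-multiplicative functions \cite{S2} gives $N_f(M/d)\ll d^{-1/2}(1+\log d)N_f(M)$ with an absolute constant. So Lemma \ref{lem-count} and dominated convergence yield, uniformly in $f$,
\[
\omega_f\sum_{m\le M,\ m\in\EE(\PP)}\lambda_f(m)^2=\sum_dh(d)N_f(M/d)=\frac{12M}k\Bigg(\prod_{p\in\PP}\Big(1-\frac{\lambda_f(p)^2}{pZ_p(1)}\Big)+o(1)\Bigg).
\]
Put $\Lambda_f=\sum_{p\in\PP}\lambda_f(p)^2/p$. Since $Z_p(1)\le12$, the product is at most $e^{-\Lambda_f/12}$. We multiply by $\Lambda_f|a_f|^2/\omega_f$, use $\Lambda_fe^{-\Lambda_f/12}<5$, and sum over $f$. \qed

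\section{Mass equidistribution on Hecke correspondences}\label{sec-corr}

\subsection{Main result of the section}

\begin{proposition}\label{prop-corr}
Fix $g\in\mathrm{GL}_2^+(\QQ)$ and a bounded continuous function $\Phi$ on $\HH$ that is invariant under a congruence subgroup. Uniformly in $f\in H_k$,
\[
\ip{\Phi\cdot(f|g),f}=\nu(\Phi)\ip{f|g,f}+o(1).
\]
\end{proposition}

The proof follows the dichotomy of \cite{HS}, which combines \cite{Ho} with \cite{S1}. For related results on newforms of higher level see \cite{Hu,NPS}.

\subsection{Preliminary reductions}
By the elementary divisor theorem we may assume that $f|g=f_N$, where $f_N(z)=N^{k/2}f(Nz)$. After averaging, we may also assume that $\Phi$ is a function on $Y_0(N)=\Gamma_0(N)\backslash\HH$.

Take any sequence of eigenforms with $k\to\infty$, and put $\varrho_k=\frac\pi3y^kf_N\overline f$. Then
\[
|\varrho_k|\le\tfrac12\left(\tfrac\pi3y^k|f(z)|^2+\tfrac\pi3(Ny)^k|f(Nz)|^2\right).
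\]
By \cite{HS}, the right side tends to $1$ when tested against bounded continuous functions on $Y_0(N)$. So along a subsequence $\varrho_k$ tends in the same sense to a measurable function $\varrho$ with $|\varrho|\le1$. It suffices to prove that $\varrho$ is constant almost everywhere. After passing to a further subsequence, one of the following two cases holds throughout.

\subsection{Small values of the symmetric square}
Suppose that $L(1,\sym f)\le(\log k)^{-2/5}$. Fix an integer $l\ne0$ and $h\in C_c^\infty(0,\infty)$. By \eqref{eq-fourier},
\begin{multline}\label{eq-shift}
\int_0^\infty\!\!\int_0^1h(y)e(lx)y^kf_N\overline f\,d\mu\\
=\omega_f\sqrt N\sum_{\substack{n\ge1\\ Nn+l\ge1}}\lambda_f(n)\lambda_f(Nn+l)\int_0^\infty h(y)W(Nny)W((Nn+l)y)\frac{dy}y .
\end{multline}
The last integral is $O(1)$ by Cauchy--Schwarz, and it is $O(e^{-cn})$ for $n\ge Ck$, with constants depending on $h,N,l$. The sieve bound of Nair and Tenenbaum \cite{NT}, which is uniform over multiplicative functions bounded by $\tau$, gives
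\[
\sum_{n\le x}|\lambda_f(n)\lambda_f(Nn+l)|\ll_{N,l}\frac{x}{(\log x)^2}\prod_{p\le x}\left(1+\frac{2|\lambda_f(p)|}p\right).
\]
(The primes dividing $2Nl$ affect only the implied constant.) By \cite[Lemma 3]{HS},
\[
\frac1{(\log k)^2L(1,\sym f)}\prod_{p\le k}\left(1+\frac{2|\lambda_f(p)|}p\right)\ll(\log k)^{1/6}(\log\log k)^{9/2}L(1,\sym f)^{1/2}.
\]
In view of \eqref{eq-omega}, the expression \eqref{eq-shift} is $\ll(\log k)^{-1/30+o(1)}$.

Thus all non-zero Fourier modes of $\varrho$ vanish, and $\varrho$ is invariant under real translations. These generate $\mathrm{SL}_2(\RR)$ together with $\Gamma_0(N)$, so $\varrho$ is constant.

\subsection{Large values of the symmetric square}
Suppose that $L(1,\sym f)>(\log k)^{-2/5}$. For a fixed Maass newform $\Phi_0$ and a fixed Dirichlet character $\chi$, weak subconvexity \cite[Theorem 1 and Examples 1--3]{S1} gives
\begin{equation}\label{eq-weak}
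L(\tfrac12,\sym f\times\Phi_0)\ll\frac{k}{(\log k)^{1-\epsilon}},\qquad L(\tfrac12+it,\sym f\times\chi)\ll\frac{k^{1/2}(1+|t|)^{3/4}}{(\log k)^{1-\epsilon}}.
\end{equation}

We first show that $\varrho$ is orthogonal to cusp forms. The cuspidal subspace of $L^2(Y_0(N))$ is spanned by the functions $\Psi(z)=\Phi_0(dz)$, where $\Phi_0$ is a newform of level dividing $N/d$. Ichino's formula \cite{Ic} states that
\[
|\ip{\Psi f_N,f}|^2=c_\Psi\frac{\Lambda(\frac12,f\times f\times\Phi_0)}{\Lambda(1,\sym f)^2}\,I_\infty\prod_{p\mid N}I_p .
\]
Here $\Lambda$ denotes a completed $L$-function, $c_\Psi$ does not depend on $f$, and $I_v$ is the integral over $\mathrm{PGL}_2(\QQ_v)$ of the product of the three normalized matrix coefficients, divided by the corresponding ratio of local $L$-factors.

Watson's computation \cite{Wa} gives $I_\infty\ll1$. At $p\mid N$, let $\Xi$ be the Harish-Chandra function. The matrix coefficients of $f$ and $f_N$ are $O_N(\Xi)$ by Deligne's bound, and that of $\Psi$ is $O_\Psi(\Xi^{1/2})$ by \cite{GJ}. The function $\Xi^{5/2}$ is integrable and the normalizing factors are bounded, so $I_p\ll1$. The ratio of gamma factors is $O(1/k)$ by Stirling's formula. Hence \eqref{eq-weak} gives
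\[
|\ip{\Psi f_N,f}|^2\ll\frac{|L(\frac12,\sym f\times\Phi_0)|}{kL(1,\sym f)^2}\ll(\log k)^{-1/5+\epsilon},
\]
as required.

Next we consider constant terms. Given $\gamma\in\Gamma$, we have $f_N|\gamma=f|\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d>0$ and $ad=N$. Write $a/d=a'/d'$ in lowest terms. By \eqref{eq-fourier}, the constant term of $\varrho_k(\gamma z)$ is
\[
C_k(y)=\frac\pi3\sqrt{\frac ad}\,\omega_f\,y\sum_{n\ge1}\beta(n)W(a'ny)^2,\qquad \beta(n)=\lambda_f(a'n)\lambda_f(d'n)e\Big(\frac{nd'b}d\Big).
\]
Let $h\in C_c^\infty(0,\infty)$, and put $\tilde h(s)=\int_0^\infty h(y)y^{-s-1}dy$ and $Z(s)=\sum\beta(n)n^{-s}$. Then
\begin{equation}\label{eq-mellin}
\int_0^\infty h(y)C_k(y)\frac{dy}{y^2}=\frac\pi3\sqrt{\frac ad}\,\frac{\omega_f}{2\pi i}\int_{(2)}\tilde h(s)Z(s)\frac{\Gamma(k-1+s)}{\Gamma(k-1)(4\pi a')^s}\,ds .
\end{equation}
Write $n=n_0n_1$ with $n_0\mid N^\infty$ and $(n_1,N)=1$, and expand $n_1\mapsto e(n_0n_1d'b/d)$ in Dirichlet characters modulo $N$. This gives
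\[
Z(s)=\sum_{\chi\bmod N}Z_\chi(s)\frac{L^N(s,\chi)L^N(s,\sym f\times\chi)}{L^N(2s,\chi^2)}.
\]
The superscript removes the Euler factors at $p\mid N$, and the sums $Z_\chi$ over $n_0$ are holomorphic and $O_N(1)$ for $\re s\ge\frac12$. In this half-plane $Z$ has at most a simple pole at $s=1$.

Suppose that $\tilde h(1)=0$. We move the contour to $\re s=\frac12$, where the gamma ratio is $O(k^{1/2})$. By \eqref{eq-weak}, the expression \eqref{eq-mellin} is $\ll\omega_fk(\log k)^{-1+\epsilon}\ll(\log k)^{-3/5+\epsilon}$. So the constant term of $\varrho$ at any cusp is orthogonal to every $h$ with $\int h\,dy/y^2=0$. It is therefore independent of $y$.

Finally, let $K$ be the integral operator of a smooth, compactly supported point-pair invariant $K(z,w)\ge0$ of total mass one, positive near the diagonal. It is self-adjoint, preserves cusp forms, fixes constants, and commutes with taking constant terms. Hence $\varrho-K\varrho$ is both cuspidal and orthogonal to cusp forms, so it vanishes. It follows that
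\[
\int_{Y_0(N)}\int_\HH K(z,w)|\varrho(z)-\varrho(w)|^2d\mu(w)d\mu(z)=2\int_{Y_0(N)}(\varrho-K\varrho)\overline\varrho\,d\mu=0 .
\]
So $\varrho$ is constant, and Proposition \ref{prop-corr} is proved. \qed

\section{Two inequalities for Hecke operators}\label{sec-op}

\subsection{Main result of the section}
Fix a real continuous function $\phi$ on $X$ with $|\phi|\le1$ and $\nu(\phi)=0$. It acts on $L^2_k$ by multiplication. The next proposition says that two operators are almost non-positive, as seen from any eigenform.

\begin{proposition}\label{prop-op}
Fix $J\ge1$, signs $\varepsilon_1,\dots,\varepsilon_J$, and $\delta>0$. For distinct primes $p_1,\dots,p_J$, let $B$ be one of the operators
\begin{align}
&\frac1J\sum_{j=1}^J\varepsilon_jT_{p_j}\phi T_{p_j}-4J^{-1/3},\label{eq-B1}\\
&\pm\phi-\delta-64\delta^{-3}T_{p_1}^2\label{eq-B2}
\end{align}
on $L^2_k$. Then
\[
\limsup_{k\to\infty}\max_{f\in H_k}\ip{B_+f,f}\longrightarrow0\qquad\text{as }\min_jp_j\to\infty.
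\]
\end{proposition}

\subsection{The limiting relations}
We begin with the exact form of the two inequalities.

\begin{lemma}\label{lem-algebra}
Let $s_1,\dots,s_J$ be isometries of a Hilbert space, and let $\varphi$ be a self-adjoint operator of norm at most one. Suppose that
\begin{equation}\label{eq-relations}
s_i^*s_j=s_js_i^*\quad(i\ne j),\qquad s_i^*\varphi s_j=0\quad(\text{all }i,j).
\end{equation}
Put $t_j=s_j+s_j^*$. Then for all signs $\varepsilon_j$ and all $\delta>0$,
\[
\Big\|\sum_j\varepsilon_jt_j\varphi t_j\Big\|\le4J^{2/3},\qquad \pm\varphi\le\delta+64\delta^{-3}t_1^2 .
\]
\end{lemma}

\begin{proof}
We have $t_j\varphi t_j=U_j+U_j^*+V_j$, where $U_j=s_j\varphi s_j$ and $V_j=s_j\varphi s_j^*$. For $i\ne j$,
\[
U_i^*U_j=(s_i^*\varphi s_j)s_i^*\varphi s_j=0,
\]
so $\|\sum\varepsilon_jU_j\|\le J^{1/2}$. If $i\ne j$ and $j\ne l$, then
\[
V_iV_jV_l=s_i\varphi s_j(s_i^*\varphi s_l)s_j^*\varphi s_l^*=0 .
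\]
The cube of the self-adjoint operator $\sum\varepsilon_jV_j$ is therefore a sum of at most $2J^2$ contractions. Since $2J^{1/2}+(2J^2)^{1/3}\le4J^{2/3}$, the first inequality follows.

For the second, let $u$ be a unit vector, and write $s=s_1$, $t=t_1$. From $s^*t=1+s^{*2}$ we get
\[
\|u+s^2u\|^2=2\re(s^*tu,u)\le2\|tu\|.
\]
The unit vector $u'=-s^2u$ satisfies $(\varphi u',u')=0$. Hence $a=|(\varphi u,u)|\le2\|u-u'\|$, and so $a^4\le64\|tu\|^2$. It remains to note that $a\le\delta+\delta^{-3}a^4$.
\end{proof}

\subsection{Passing to a product of trees}
Fix distinct primes $p_1,\dots,p_J$. Let $G$ be the group $\mathrm{GL}_2^+(\ZZ[1/p_1\cdots p_J])$ modulo scalars, let $\TT=\Gamma\backslash G$, and let $v_0$ be the trivial coset. Sending $g$ to the homothety class of the lattice $\ZZ^2g$ identifies $\TT$ with the product of the $(p_j+1)$-regular trees. By the elementary divisor theorem, two pairs of vertices are equivalent under the right action of $G$ exactly when they have the same distances in each tree.

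Choose an end of each tree, so that a vertex has one parent and $p_j$ children in direction $j$. On $\ell^2(\TT)$ define
\[
(s_j\xi)(v)=p_j^{-1/2}\,\xi(\text{the parent of $v$ in direction $j$}).
\]
The $s_j$ are isometries that satisfy the first relation in \eqref{eq-relations}. The operator $t_j=s_j+s_j^*$ is $p_j^{-1/2}$ times the adjacency operator in direction $j$, and its spectrum is $[-2,2]$.

For $v=\Gamma g$ and $u\in L^2_k$, put $u_v=u|g$ and $\phi_v(z)=\phi(gz)$. For $z\in\HH$, let $\varphi_z$ be multiplication by $v\mapsto\phi_v(z)$ on $\ell^2(\TT)$. If $A$ is a non-commutative polynomial in symbols $s_j,s_j^*,\varphi$, let $A_z$ be the operator obtained by substituting $\varphi_z$ for $\varphi$. It has finite range. Each matrix entry $A_z(v,v')$ is a bounded continuous function of $z$ that is invariant under a congruence subgroup. For a finitely supported unit vector $w\in\ell^2(\TT)$ we may therefore define
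\[
\LL_w(A)=\nu\big(z\mapsto(A_zw,w)\big).
\]
If $A$ is a polynomial in the $t_j=s_j+s_j^*$ and $\varphi$ alone, let $A(T,\phi)$ be the operator on $L_k^2$ obtained by substituting $T_{p_j}$ and $\phi$.

\begin{lemma}\label{lem-transfer}
Fix the primes, a number $\eta>0$, and finitely many polynomials $A$ in $t_1,\dots,t_J,\varphi$. For all large $k$ and every $f\in H_k$, there is a finitely supported unit vector $w$ such that $|\ip{A(T,\phi)f,f}-\LL_w(A)|\le\eta$ for each of these $A$.
\end{lemma}

\begin{proof}
The identity
\begin{equation}\label{eq-intertwine}
(A(T,\phi)u)_v(z)=\sum_{v'}A_z(v,v')u_{v'}(z)
\end{equation}
holds for $A=t_j$ and for $A=\varphi$, hence for every polynomial in them. Let $\overline A(v,v')$ be the mean value of $z\mapsto A_z(v,v')$. Since $A_z(vg,v'g)=A_{gz}(v,v')$, the kernel $\overline A$ is $G$-invariant. It is thus a finitely supported function of the $J$ distances, and so $\overline A=R(t_1,\dots,t_J)$ for an ordinary polynomial $R$. We apply \eqref{eq-intertwine} to $A$, then Proposition \ref{prop-corr} to each term, and then \eqref{eq-intertwine} to $R$. This gives
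\[
\ip{A(T,\phi)f,f}=\sum_v\overline A(v_0,v)\ip{f_v,f}+o(1)=R(\lambda_f(p_1),\dots,\lambda_f(p_J))+o(1).
\]
By Deligne's bound, $\lambda_f(p_j)$ lies in the spectrum of $t_j$. Taking a tensor product of approximate eigenvectors, we find a finitely supported unit vector $w$ for which all the norms $\|(t_j-\lambda_f(p_j))w\|$ are as small as we wish. Since $\LL_w(A)=(R(t_1,\dots,t_J)w,w)$, the lemma follows.
\end{proof}

The second relation in \eqref{eq-relations} holds on the trees only approximately. Because of the cusp, we prove it in the mean over $z$.

\begin{lemma}\label{lem-small}
Let $P=\min_jp_j$. For all $i,j$, every monomial $A$ in the symbols $s_l,s_l^*,\varphi$, and every finitely supported unit vector $w$,
\[
\nu\big(z\mapsto\|s_i^*\varphi_zs_jA_zw\|^2\big)\ll P^{-1/4}.
\]
\end{lemma}

\begin{proof}
Delete every $\varphi$ from $A$ and apply the resulting operator to $|w|$. This gives a vector $w'$, independent of $z$, with $\|w'\|\le1$. The $s_l$ have non-negative entries, so $|A_zw|\le w'$ pointwise. We will see that $s_i^*\varphi_zs_j$ is an orthogonal direct sum of finite blocks $\mathcal M_z$, whose domains form a partition of $\TT$ that does not depend on $z$. It is then enough to prove that $\nu(\|\mathcal M_z\|^2)\ll P^{-1/4}$ for each block.

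We use the following consequence of \cite{GJ}: for $q\nmid N$, the weight zero operator $T_q$ has norm at most $2q^{1/4}$ on the functions of mean zero in $L^2(Y_0(N))$. Write $p=p_i$ and $q=p_j$.

If $i=j$, the operator is diagonal. Its entry at $v$ is the average of $\phi_{v'}$ over the children $v'$ of $v$, which is $p^{-1/2}(T_p\phi)_v+O(1/p)$. This has mean square $O(p^{-1/2})$.

Let $i\ne j$. Given a vertex $v$, denote its children in direction $i$ by $v(a,\cdot)$, its children in direction $j$ by $v(\cdot,b)$, and the vertices obtained by making both moves by $v(a,b)$. The operator maps functions supported on $\{v(a,\cdot)\}_a$ to functions supported on $\{v(\cdot,b)\}_b$, through the matrix $\mathcal M_z=(pq)^{-1/2}(\phi_{v(a,b)}(z))_{b,a}$. As $v$ varies, each of these two families of sets partitions $\TT$. We have
\[
\|\mathcal M_z\|^4\le\operatorname{tr}\big((\mathcal M_z^*\mathcal M_z)^2\big)=\frac1{p^2}\sum_{a,a'}\Big(\frac1q\sum_b\phi_{v(a,b)}(z)\phi_{v(a',b)}(z)\Big)^2 .
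\]
The terms with $a=a'$ contribute at most $1/p$. If $a\ne a'$, the vertices $v(a,\cdot)$ and $v(a',\cdot)$ are at distance two in direction $i$. After translating by an element of $G$, the inner average becomes
\[
q^{-1/2}T_q\Phi+O(1/q),\qquad\text{where }\Phi(z)=\phi(z)\phi(p^2z)\text{ on }Y_0(p^2).
\]
Its mean square is $\ll\nu(\Phi)^2+q^{-1/2}$. Expanding the square of $T_p\phi$ shows that
\[
p\,\nu\big((T_p\phi)^2\big)=(p+1)\nu(\phi^2)+p(p+1)\nu(\Phi),
\]
and so $\nu(\Phi)\ll p^{-1/2}$. Altogether $\nu(\|\mathcal M_z\|^4)\ll P^{-1/2}$, and Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop-op}}
Write $B=A(T,\phi)$, where the polynomial $A$ does not depend on the primes. Suppose that the proposition fails. Then there are $\eta>0$ and a sequence of $J$-tuples of primes, with smallest member tending to infinity, along which the upper limit exceeds $\eta$. Let $B_n$ be the operator formed with the $n$-th tuple. By Lemma \ref{lem-transfer} we can choose eigenforms $f_n$ and vectors $w_n$ such that
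\begin{equation}\label{eq-moments}
\ip{(B_n)_+f_n,f_n}>\eta,\qquad|\ip{B_n^rf_n,f_n}-\LL_{w_n}(A^r)|\le1/n\quad(1\le r\le n).
\end{equation}

The $\LL_{w_n}$ are positive unital functionals on the free $*$-algebra generated by $s_1,\dots,s_J$ and $\varphi=\varphi^*$. They are bounded by one on monomials. After passing to a subsequence, they converge pointwise to a positive unital functional $\LL$.

Consider the GNS representation of $\LL$, that is, the action of the algebra by left multiplication on its Hilbert space completion for the form $(a,b)=\LL(b^*a)$. For $g\in\{s_j,s_j^*,\varphi\}$ the inequality $\LL(a^*g^*ga)\le\LL(a^*a)$ is inherited from the $\LL_{w_n}$, so $g$ acts as a contraction. An element $\rho$ acts as zero if $\LL(a^*\rho^*\rho a)=0$ for all monomials $a$. This holds for $\rho=s_j^*s_j-1$ and for $\rho=s_i^*s_j-s_js_i^*$ with $i\neq j$, because these vanish on $\ell^2(\TT)$. It holds for $\rho=s_i^*\varphi s_j$ by Lemma \ref{lem-small}.

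By Lemma \ref{lem-algebra}, $A$ acts as a bounded non-positive operator. So the numbers $\LL(A^r)$ are the moments of a probability measure with compact support in $(-\infty,0]$. By \eqref{eq-moments} and the method of moments, the spectral measures of $B_n$ at $f_n$ converge weakly to this measure. Their second moments are bounded, and hence $\ip{(B_n)_+f_n,f_n}\to0$. This contradicts \eqref{eq-moments}. \qed

\section{Mass equidistribution of \texorpdfstring{$T_mF$}{TmF}}\label{sec-orbit}

In this section $\phi=\psi_i-\nu(\psi_i)$ for a fixed $i$, and $D(u)=|\ip{\phi u,u}|$. The series defining $\DD$ converges uniformly, so it is enough to treat each $i$ separately.

\subsection{Proof of Theorem \ref{thm-orbit}}
We assume here that $M/k\to\infty$. The converse is proved in Section \ref{subsec-nec}. Normalize $F$ so that $\VV(F)=1$, and put $u_m=T_mF$. By Proposition \ref{prop-mean}(i), we need to show that $\sum_{m\le M}D(u_m)=o(M)$ uniformly in $F$. All implied constants in this proof are absolute.

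Fix $0<\delta<1$, put $\eta=\delta^5$, and choose $J$ with $4J^{-1/3}\le\eta$. Next choose $P_0$ so large that every interval $[P,2P)$ with $P\ge P_0$ contains at least $J$ primes, and that the upper limit in Proposition \ref{prop-op} is less than $2^{-J}\eta$ for all signs and all primes $p_j\ge P_0$. Finally let $\PP$ be the set of primes in $[P_0,2^rP_0)$, where the integer $r$ is chosen so that
\[
\delta^{-4}\le\Lambda:=\sum_{p\in\PP}\frac1p\le2\delta^{-4}.
\]
There are finitely many operators $B$ of the form \eqref{eq-B1} or \eqref{eq-B2} with primes in $\PP$. We apply Proposition \ref{prop-mean}(ii) with $R=1$ and with $R=(B_+)^{1/2}$. For large $k$, all these $B$, and all $x\ge k$, we obtain
\begin{equation}\label{eq-Bsum}
\sum_{n\le x}\|u_n\|^2\ll x,\qquad\sum_{n\le x}\ip{B_+u_n,u_n}\ll2^{-J}\eta x .
\end{equation}
We may also assume that $M\ge2^rP_0k$.

We first consider $m\notin\EE(\PP)$. Let $[P,2P)$ be one of the $r$ dyadic intervals that make up $[P_0,2^rP_0)$, and let $p_1,\dots,p_J$ be distinct primes in it. For any $u\in S_k$ there is a choice of signs with $\varepsilon_j\ip{T_{p_j}\phi T_{p_j}u,u}=D(T_{p_j}u)$ for all $j$. Therefore
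\[
\frac1J\sum_{j=1}^JD(T_{p_j}u)\le\eta\|u\|^2+\sum_B\ip{B_+u,u},
\]
where $B$ runs over the $2^J$ operators \eqref{eq-B1}. Take $u=u_n$ and sum over $n\le M/P$. By \eqref{eq-Bsum}, the right side contributes $O(\eta M/P)$. Averaging over all choices of $p_1,\dots,p_J$, we get
\[
\sum_{P\le p<2P}\ \sum_{n\le M/P}D(T_pu_n)\ll\eta M\sum_{P\le p<2P}\frac1p .
\]
Every $m\notin\EE(\PP)$ can be written as $m=pn$ with $p\in\PP$ and $p\nmid n$, and then $u_m=T_pu_n$. Summing over the dyadic intervals gives
\begin{equation}\label{eq-part1}
\sum_{m\le M,\ m\notin\EE(\PP)}D(u_m)\ll\eta\Lambda M\ll\delta M .
\end{equation}

We now consider $m\in\EE(\PP)$. For every $p\in\PP$,
\[
D(u_m)\le\delta\|u_m\|^2+64\delta^{-3}\|T_pu_m\|^2+\sum_B\ip{B_+u_m,u_m},
\]
where $B$ runs over the two operators \eqref{eq-B2} with $p_1=p$. Multiply by $1/(p\Lambda)$ and sum over $p$ and $m$. By \eqref{eq-Bsum} and Proposition \ref{prop-mean}(iii), for large $k$,
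\begin{equation}\label{eq-part2}
\sum_{m\le M,\ m\in\EE(\PP)}D(u_m)\ll\big(\delta+\delta^{-3}\Lambda^{-1}+\eta\big)M\ll\delta M .
\end{equation}
None of our choices depended on $F$. Since $\delta$ is arbitrary, \eqref{eq-part1} and \eqref{eq-part2} prove the claim. \qed

\subsection{Large primes}
For very large $M$ we use a large prime factor of $m$ instead of a small one. We need four known results.

First, by \cite{HS} and \cite{Hua},
\[
\kappa:=\max_{f,g\in H_k}|\ip{\phi f,g}|\to0 .
\]

Second, let $\mu_{\mathrm{ST}}$ be the Sato--Tate measure on $[-2,2]$. Thorner \cite[Theorem 1.1]{Th} proved that for $f\in H_k$, any interval $I\subset[-2,2]$ and $x\ge3$,
\begin{equation}\label{eq-ST}
\#\{p\le x:\lambda_f(p)\in I\}=\pi(x)\left(\mu_{\mathrm{ST}}(I)+O\Big(\frac{\log(k\log x)}{\sqrt{\log x}}\Big)\right),
\end{equation}
with an absolute implied constant.

Third, eigenforms of level one are not dihedral, and distinct ones are not twists of each other. By \cite{GJ} and \cite{Ram}, the lifts $\sym f$ are distinct cuspidal representations of $\mathrm{GL}_3$. Moreover, for $f\ne g$ there is a cuspidal representation $f\boxtimes g$ of $\mathrm{GL}_4$ with eigenvalues $\lambda_f(p)\lambda_g(p)$ and analytic conductor $k^{O(1)}$. Its exterior square has the Satake parameters of $\sym f\boxplus\sym g$, so by \cite{JS} it determines the pair $\{f,g\}$.

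Fourth, we use the large sieve over primes of Thorner and Zaman \cite[Theorem 4.2]{TZ}, in dual form and with their parameters $T=1$, $z=x^{1/100}$. For distinct cuspidal representations $\pi$ of $\mathrm{GL}_4$ over $\QQ$ with trivial central character and analytic conductor $k^{O(1)}$, it gives
\begin{equation}\label{eq-TZ}
\sum_{x<p\le ex}\Big|\sum_\pi c_\pi\lambda_\pi(p)\Big|^2\ll\frac x{\log x}\sum_\pi|c_\pi|^2\qquad(x\ge k^C).
\end{equation}

\begin{proposition}\label{prop-primes}
Uniformly for $x\ge\exp((\log k)^{5/2})$ and $0\ne F\in S_k$, we have $\sum_{p\le x}\DD(T_pF)=o(\pi(x))$.
\end{proposition}

\begin{proof}
Let $F=\sum a_ff$ have norm one. Then
\[
\ip{\phi T_pF,T_pF}=O(\kappa)+\sum_{\{f,g\},\ f\neq g}c_{f,g}\lambda_f(p)\lambda_g(p),\qquad c_{f,g}=2\re\big(a_f\overline{a_g}\ip{\phi f,g}\big),
\]
and $\sum|c_{f,g}|^2\le2\kappa^2$. By \eqref{eq-TZ},
\begin{equation}\label{eq-var}
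\sum_{\sqrt x<p\le x}D(T_pF)^2\ll\kappa^2\pi(x).
\end{equation}
Fix $\delta>0$. The error term in \eqref{eq-ST} is $o(1)$ in our range, so for large $k$,
\[
\sum_{p\le x}\ \sum_{f:\ |\lambda_f(p)|<\delta}|a_f|^2\ll\delta\pi(x).
\]
Hence $\|T_pF\|^2\ge\delta^2/2$ for all but $O(\delta\pi(x))$ primes $p\le x$. By \eqref{eq-var}, the sum of $D(T_pF)/\|T_pF\|^2$ over the remaining primes is $o(\pi(x))$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-long}]
Fix $0<\theta<1$. For large $M$, all but $O(\theta M)$ integers $m\le M$ have the form $pn$ with $p>M^\theta$ and $p\nmid n$. If $T_mF\ne0$, then $T_nF\ne0$. For large $k$ we have $M/n\ge M^\theta\ge\exp((\log k)^{5/2})$, so Proposition \ref{prop-primes} applies to $T_nF$ with $x=M/n$. The sum in the theorem is therefore at most
\[
O(\theta M)+o\Big(\sum_{n\le M^{1-\theta}}\pi(M/n)\Big)=O(\theta M)+o(M/\theta).
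\]
Now let $\theta\to0$.
\end{proof}

\section{Mass equidistribution of \texorpdfstring{$P_{k,m}$}{Pkm}}\label{sec-poincare}

To apply Theorem \ref{thm-orbit} we need to know that the weights $\|Q_m\|^2$ are nearly constant. To apply Theorem \ref{thm-long} we need to know that $Q_m$ is rarely zero.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem-norm}
There are absolute constants $c,C>0$ such that for all $M\ge2$,
\[
\sum_{m\le M}\big|\|Q_m\|^2-1\big|\ll Mk^{-c}(\log M)^C .
\]
\end{lemma}

\begin{proof}
The Hecke relations give $\|Q_m\|^2=\sum_{d\mid m}S(d)$, where $S(d)=\sum_f\omega_f\lambda_f(d^2)$. By \eqref{eq-petersson}, $S(d)=\delta_{d,1}+O(2^{-k})$ for $d\le k/100$. After a dyadic decomposition, it suffices to prove that
\begin{equation}\label{eq-Sd}
\sum_{d\le N}|S(d)|\ll Nk^{-c}(\log N)^C\qquad(N\ge k/100).
\end{equation}
We use a long large sieve in the style of \cite{DK}, and apply it to a power of the sum.

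For $f\ne g$, the series $\sum\lambda_f(n^2)\lambda_g(n^2)n^{-s}$ is the product of the entire function $L(s,\sym f\times\sym g)$ and an Euler product that is holomorphic and uniformly bounded for $\re s\ge\frac34$. The convexity bound gives $\sum_n\lambda_f(n^2)\lambda_g(n^2)e^{-n/x}\ll x^{3/4}k^{O(1)}$. For $f=g$ this sum is $\ll x(\log x)^8$ by Deligne's bound. By duality, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq-symsieve}
\sum_{f\in H_k}\Big|\sum_{n\le x}c_n\lambda_f(n^2)\Big|^2\ll x(\log x)^8\sum_{n\le x}|c_n|^2\qquad(x\ge k^{C_0}).
\end{equation}

Let $\varepsilon_d$ be the sign of $S(d)$, and put $Y_f=\sum_{d\le N}\varepsilon_d\lambda_f(d^2)$. Fix an integer $r\ge2C_0$. By the Hecke relations, $Y_f^r=\sum_{n\le N^r}c_n\lambda_f(n^2)$ with coefficients that do not depend on $f$.

To bound these coefficients, let $\lambda(n)$ be a random function that satisfies the Hecke relations, with the $\lambda(p)$ independent and distributed according to $\mu_{\mathrm{ST}}$. The $\lambda(n)$ are orthonormal, so
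\[
\sum_n|c_n|^2=\mathbb E\Big(\sum_{d\le N}\varepsilon_d\lambda(d^2)\Big)^{2r}.
\]
The expectation of $\lambda(d_1^2)\cdots\lambda(d_{2r}^2)$ vanishes unless $n=d_1\cdots d_{2r}$ is squarefull, and it is at most $\tau(n)^{4r}$ in absolute value. Therefore
\[
\sum_n|c_n|^2\le\sum_{\substack{n\le N^{2r}\\ n\text{ squarefull}}}\tau(n)^{6r}\le N^r\prod_{p\le N^r}\Big(1+\frac{O_r(1)}p\Big)\ll N^r(\log N)^C .
\]
Now \eqref{eq-symsieve} gives $\sum_f|Y_f|^{2r}\ll N^{2r}(\log N)^C$. By H\"older's inequality, \eqref{eq-omega} and $\sum_f\omega_f\ll1$,
\[
\sum_{d\le N}|S(d)|=\sum_f\omega_fY_f\ll\Big(\frac{\log k}k\Big)^{1/(2r)}N(\log N)^C .
\]
This proves \eqref{eq-Sd}.
\end{proof}

The next lemma uses the theta operator modulo a prime, which Jiang and Zhang \cite{JZ} also use to prove non-vanishing of Poincar\'e series.

\begin{lemma}\label{lem-nonzero}
For every $M$, the number of $m\le M$ with $Q_m=0$ is $O(M(\log k)^{-1/2})$.
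\end{lemma}

\begin{proof}
If $Q_m=0$, then $\lambda_f(m)=0$ for all $f\in H_k$. By multiplicativity, it is enough to find one $f$ with
\begin{equation}\label{eq-zero}
\sum_{p^a:\ \lambda_f(p^a)=0}p^{-a}\ll(\log k)^{-1/2}.
\end{equation}
Choose a prime $\ell\in[\frac12\sqrt k,\sqrt k]$, and an integer $1\le j\le(\ell-1)/2$ with $4+2j\equiv k\pmod{\ell-1}$. On modular forms modulo $\ell$, the operator $\vartheta=\frac1{2\pi i}\frac d{dz}$ raises the weight by $\ell+1$, and the Eisenstein series of weight $\ell-1$ is congruent to $1$ \cite{SD}. Apply $\vartheta^j$ to the Eisenstein series of weight $4$. Since $4+j(\ell+1)\le k$, we find that $\sum_{n\ge1}n^j\sigma_3(n)e(nz)$ is a cusp form of weight $k$ modulo $\ell$. It is a Hecke eigenform modulo $\ell$. By \cite[Lemme 6.11]{DS} there are $f\in H_k$ and a prime $\mathfrak l\mid\ell$ such that
\[
n^{(k-1)/2}\lambda_f(n)\equiv n^j\sigma_3(n)\pmod{\mathfrak l}\qquad(n\ge1).
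\]

For $n\le\ell^{1/4}$ we have $0<\sigma_3(n)<\ell$, so $\lambda_f(n)\ne0$. The terms of \eqref{eq-zero} with $a\ge2$ therefore contribute $O(\ell^{-1/8})$. A prime with $\lambda_f(p)=0$ exceeds $\ell^{1/4}$ and lies in one of at most four classes modulo $\ell$. Those with $\log p\le(\log k)^3$ contribute $O(\ell^{-1/4}+\ell^{-1}(\log k)^3)$. By \eqref{eq-ST} with $I=\{0\}$ and partial summation, the remaining primes contribute
\[
\ll\int_{(\log k)^3}^\infty\frac{\log(ku)}{u^{3/2}}\,du\ll(\log k)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of mass equidistribution}
We prove Theorem \ref{thm-poincare} when $M/k\to\infty$. Recall that $\DD(P_{k,m})=\DD(Q_m)$ and $Q_m=T_mQ_1$. We split the weights $k$ into two subsequences.

Suppose that $M\le\exp((\log k)^3)$. Lemma \ref{lem-norm} gives $\sum_{m\le M}|\|Q_m\|^2-1|=o(M)$. By Theorem \ref{thm-orbit} with $F=Q_1$,
\[
\sum_{m\le M}\DD(Q_m)=\sum_{m\le M}\|Q_m\|^2\DD(Q_m)+o(M)=o(M).
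\]

Suppose that $M>\exp((\log k)^3)$. The indices with $Q_m\ne0$ contribute $o(M)$ by Theorem \ref{thm-long}, and the others contribute $o(M)$ by Lemma \ref{lem-nonzero}. \qed

\subsection{Necessity of the lower bound on \texorpdfstring{$M$}{M}}\label{subsec-nec}
Let $m\le k/100$. By \eqref{eq-petersson}, $b_{Q_m}(m)=\|Q_m\|^2=1+o(1)$. By \eqref{eq-fourier}, the mass of $Q_m$ in the region $y>2$ of the standard fundamental domain is at least
\[
|b_{Q_m}(m)|^2\int_{2m}^\infty W(t)^2\frac{dt}t=1+o(1).
\]
Hence $\DD(Q_m)\gg1$ uniformly for these $m$ and large $k$.

If $M\ll k$ along a subsequence, these indices make up a positive proportion of all $m\le M$. Moreover $\sum_{m\le M}\|Q_m\|^2=\sum_fN_f(M)\ll M$, by \eqref{eq-petersson} if $M\le k/100$ and by Lemma \ref{lem-count} otherwise. So along this subsequence the average in Theorem \ref{thm-poincare} and the quotient in Theorem \ref{thm-orbit} at $F=Q_1$ are bounded away from zero. This completes the proofs of both theorems. \qed

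\subsection{Uniform distribution of zeros}
We use the following form of \cite[Theorem 2]{Ru}. The original statement assumes that the order of vanishing at the cusp is $o(k)$. As explained in \cite[Section 3.5]{K1}, this assumption can be dropped.

\begin{theorem}[Rudnick]\label{thm-rudnick}
Suppose that a sequence of non-zero forms $F_k\in S_k$ has mass equidistribution. Let $\Omega\subset X$ be compact with boundary of measure zero. Then the number of zeros of $F_k$ in $\Omega$, counted as in the valence formula, is $(\nu(\Omega)+o(1))k/12$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor-zeros}]
Put $\epsilon_k=k^{-1}+M^{-1}\sum_{m\le M}\DD(P_{k,m})$, which tends to zero by Theorem \ref{thm-poincare}. Let
\[
\mathcal G_k=\{m\le M:\ \DD(P_{k,m})<\min(1,\sqrt{\epsilon_k})\}.
\]
By Markov's inequality, $|\mathcal G_k|\sim M$. If $m_k\in\mathcal G_k$, then $P_{k,m_k}\ne0$ and $\DD(P_{k,m_k})\to0$. So the sequence has mass equidistribution, and Theorem \ref{thm-rudnick} gives the equidistribution of its zeros.
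\end{proof}

In the same way, Theorems \ref{thm-orbit} and \ref{thm-long} show that the zeros of $T_mF$ equidistribute for every $F$ and almost all $m$, in the sense of the respective theorem.

\begin{thebibliography}{99}
\bibitem{AL} N. Anantharaman and E. Le Masson, \emph{Quantum ergodicity on large regular graphs}, Duke Math. J. 164 (2015).
\bibitem{BLL} S. Brooks, E. Le Masson and E. Lindenstrauss, \emph{Quantum ergodicity and averaging operators on the sphere}, Int. Math. Res. Not. (2016).
\bibitem{CK} N. Carmichael and N. Kimmel, \emph{Non-vanishing of Poincar\'e series on average}, arXiv:2508.17242.
\bibitem{Co} P. Constantinescu, \emph{Dissipation of correlations of holomorphic cusp forms}, arXiv:2112.01427.
\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids 1}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000).
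\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).
\bibitem{Ho} R. Holowinsky, \emph{Sieving for mass equidistribution}, Ann. of Math. 172 (2010).
\bibitem{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. 172 (2010); numbering as in arXiv:0809.1636.
\bibitem{Hu} Y. Hu, \emph{Triple product formula and mass equidistribution on modular curves of level $N$}, arXiv:1409.8173.
\bibitem{Hua} B. Huang, \emph{Effective decorrelation of Hecke eigenforms}, Trans. Amer. Math. Soc. 377 (2024); arXiv:2201.12481.
\bibitem{Ic} A. Ichino, \emph{Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. 145 (2008).
\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).
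\bibitem{JZ} Y. Jiang and Q. Zhang, \emph{Nonvanishing of Siegel Poincar\'e series of arbitrary degree}, arXiv:2612.35334.
\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986).
\bibitem{K1} N. Kimmel, \emph{Mass equidistribution for Poincar\'e series of large index}, arXiv:2405.01414.
\bibitem{K2} N. Kimmel, \emph{Asymptotic zeros of Poincar\'e series}, Int. Math. Res. Not. (2024).
\bibitem{Li} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. 163 (2006).
\bibitem{NT} M. Nair and G. Tenenbaum, \emph{Short sums of certain arithmetic functions}, Acta Math. 180 (1998).
\bibitem{NPS} P. Nelson, A. Pitale and A. Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. 27 (2014).
\bibitem{Ram} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. 152 (2000).
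\bibitem{Ra1} R. A. Rankin, \emph{The vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. 23 (1980).
\bibitem{Ra2} R. A. Rankin, \emph{The zeros of certain Poincar\'e series}, Compositio Math. 46 (1982).
\bibitem{Ru} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005).
\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. 161 (1994).
\bibitem{S1} K. Soundararajan, \emph{Weak subconvexity for central values of $L$-functions}, Ann. of Math. 172 (2010); numbering as in arXiv:0809.1635.
\bibitem{S2} K. Soundararajan, \emph{Quantum unique ergodicity for $\mathrm{SL}_2(\ZZ)\backslash\HH$}, Ann. of Math. 172 (2010).
\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. 350, Springer, 1973.
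\bibitem{Th} J. Thorner, \emph{Effective forms of the Sato--Tate conjecture}, Res. Math. Sci. 8 (2021); arXiv:2002.10450.
\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021); arXiv:1906.07717.
\bibitem{UB} \emph{Uniformly bounded forms and equidistributed forms on the modular surface}, preprint, arXiv:2612.44101.
\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica, \emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.
\bibitem{Wa} T. Watson, \emph{Rankin triple products and quantum chaos}, Ph.D. thesis, Princeton University, 2002.
\end{thebibliography}

\end{document}
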